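# Stochastic equations of guaranteed accuracy for order parameters of many-body systems, and how many variables they need

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a stochastic differential equation for the order parameter of a lattice spin system, with an error bound that holds for every initial configuration, in and out of equilibrium. Its drift is explicit and its variables can be learned by regression. On a fixed time interval, a number of variables polylogarithmic in the system size reproduces both the mean and the fluctuations. We then bound, from both sides, the smallest error that any equation with $K$ variables can maintain for all times. It is $\exp(-K^{1+o(1)})$ in the paramagnetic phase of the two-dimensional kinetic Ising model and in the absorbing phase of the contact process. It is of order $1/K$ in the active phase. In the ferromagnetic phase it never falls below the spontaneous magnetization, to which it converges.

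## 1. Introduction

The macroscopic evolution of a many-body system is commonly summarized by a stochastic differential equation for its order parameter. Such equations can be derived with error estimates for mean-field models [1], or when the order parameter is much slower than all other degrees of freedom [2]. Short-range lattice models generally offer neither simplification. Their moments obey an infinite hierarchy, which is usually truncated without control of the error [3].

Carnazza et al. [4] learned the drift and the noise from trajectories of the kinetic Ising model and the contact process. Their scalar Markovian equation is an assumption and carries no error bound. It is trained on one type of initial state per model, and in the active phase its drift fails to vanish at the absorbing state. Other methods add learned closure variables [5–7] and test the resulting equations numerically. The guarantee in [6] compares two training losses, rather than the learned and the true dynamics. To our knowledge, it has remained open whether accurate closed equations exist for these models and how many variables they require.

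In this paper, we address both questions. For any nearest-neighbour spin-flip dynamics on $N$ sites, we construct an equation whose error lies below the fluctuation scale $N^{-1/2}$, from every initial configuration. This holds on finite time intervals for all parameters, including critical ones, and for all times when relaxation is exponential. We then study the smallest error $\mathcal E_K$ achievable with $K$ variables, for all times and initial states:

| Phase | Smallest error with $K\ge2$ variables |
|---|---|
| Paramagnetic or absorbing | $e^{-CK\ln K}\le\mathcal E_K\le Ce^{-cK/\ln K}$ |
| Active, with density $\rho_{\rm stat}$ | $\dfrac{\rho_{\rm stat}}{2(K+1)}\le\mathcal E_K\le\dfrac{2-\rho_{\rm stat}}{2K}$ |
| Ferromagnetic, with magnetization $m^*$ | $\mathcal E_K\ge m^*$ and $\mathcal E_K\to m^*$ |

The lower bounds do not depend on the network architecture or the amount of data. They use the topological method of nonlinear approximation theory [8]. Our construction combines the ideas of predictive states [9] and Laguerre models [10]. Minimal closure dimensions have recently been estimated numerically for kinetic transport [11] and characterized for exact linear closures of finite-dimensional dynamics [12]. Here we obtain bounds for interacting lattice systems of unbounded size. All our results are analytical.

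## 2. Closed equations for many-body processes

### 2.1. The evolution of intensive variables

We consider two-valued spins $s^x$, with $|s^x|\le1$, on a periodic lattice of $N=L^d$ sites ($L\ge3$) or on $\mathbb Z^d$. Spin $x$ flips at a translation-invariant rate $c_x(s)$ that depends on $s^x$ and its nearest neighbours. This is the continuous-time form of the dynamics in [4]. The generator and the evolution operator are

$$\mathcal W=\sum_x c_x\nabla_x,\qquad P_t=e^{t\mathcal W},$$

where $\nabla_xf$ is the change of $f$ when spin $x$ is flipped. The order parameter is $Z_t=N^{-1}\sum_xs_t^x$. For functions, $\|\cdot\|$ is the supremum norm. Positive constants $C,c$ depend only on $d$ and the rates, and may change from line to line.

In the thermodynamic limit, an initial state is a translation-invariant probability measure $\nu$, which records the frequencies of all local patterns. A periodic configuration $s$ defines such a state $\nu_s$ by averaging over translations. If $\nu_{s_0}\to\nu$ as $L\to\infty$, then by Appendix A.1, $Z_t$ converges in mean square to

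$$z(t;\nu)=\nu(P_ts^0).$$

An *intensive variable* is a weakly continuous function of $\nu$. Examples are the order parameter, the domain-wall density, the patch-averaged networks of [6], and any continuous function of these. We define

$$\mathcal E_K=\inf_{\Phi,\mu,\mathcal R}\ \sup_{\nu}\ \sup_{t\ge0}|z(t;\nu)-\mathcal R(X_t)|,\qquad \dot X=\mu(X),\quad X_0=\Phi(\nu).\tag{1}$$

Here $\Phi$ consists of $K$ intensive variables, $\mu$ is a Lipschitz drift, and the readout $\mathcal R$ is an arbitrary function. The equation of [4] has $K=1$.

Let $\nu_u$ depend continuously on a point $u$ of the unit sphere of a $(K+1)$-dimensional normed space. By the Borsuk–Ulam theorem, $\Phi(\nu_u)=\Phi(\nu_{-u})$ for some $u$. These two states receive the same prediction, so

$$\mathcal E_K\ge\tfrac12\inf_u\sup_t|z(t;\nu_u)-z(t;\nu_{-u})|.\tag{2}$$

This argument applies to any prediction determined by $t$ and $\Phi(\nu)$. Adding noise, memory kernels or time-dependent coefficients therefore does not evade our lower bounds.

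We will use mixtures for $\nu_u$, but only for convenience. Filling large, randomly shifted blocks with independent samples of $\nu_u$ gives a continuous family of ergodic states. As the blocks grow, their curves converge uniformly to $z(t;\nu_u)$ on bounded time intervals, which is all that the proofs use.

### 2.2. Construction of the drift and diffusion coefficients

We treat two cases together.

* **Finite horizon.** The rates and the horizon $\Theta\ge1$ are arbitrary. Set $I=[0,\Theta]$, $\lambda=1/\Theta$, and $\bar F=0$ for every observable $F$.
* **Exponential relaxation.** There are $C_0,\Theta\ge1$, independent of $L$, and a stationary state $\pi$ such that every function $f$ of $n$ spins obeys
$$\|P_tf-\pi(f)\|\le C_0n\|f\|e^{-t/\Theta}.\tag{3}$$
Set $I=[0,\infty)$, $\lambda=0$ and $\bar F=\pi(F)$.

Let $\varphi_j(t)=\sqrt{2a}\,e^{-at}\mathcal L_j(2at)$ be the orthonormal Laguerre functions, and put $\varphi=(\varphi_0,\dots,\varphi_{K-1})$. The variables attached to $F$ are the coefficients of its expected future,

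$$\Phi_F(s)=\mathbb E\left[\int_0^\infty\varphi(t)e^{-\lambda t}\big(F(s_t)-\bar F\big)dt\ \Big|\ s_0=s\right].\tag{4}$$

We write $\Phi=\Phi_Z$. As a conditional expectation, $\Phi$ minimizes a square loss whose input is $s_0$ and whose target is computed from the trajectory $Z_t$.

Let $b=\sqrt{2a}\,(1,\dots,1)$, and let $A$ be the upper triangular matrix with $-a$ on the diagonal and $-2a$ above it. Then $\varphi(t)=e^{A^\top t}b$ and $A+A^\top=-bb^\top$. Integration by parts in (4) gives

$$\mathcal W\Phi_F=(A+\lambda)\Phi_F-b\,\Delta_F,\qquad \Delta_F=F-\bar F-b\cdot\Phi_F.\tag{5}$$

The drift thus closes up to a single scalar remainder.

The martingale part $M_t$ of $\Phi(s_t)$ has covariance rate $\Gamma/N$, where

$$\Gamma=N\sum_xc_x(\nabla_x\Phi)(\nabla_x\Phi)^\top .$$

To close the noise, we apply (4) to each entry $\Gamma_{jk}$, with new parameters $a',K'$. This defines vectors $Y_0^{jk}$. With $X_0=\Phi(s_0)$ and a standard Wiener process $W_t$, our equation is

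$$\begin{aligned}dX_t&=(A+\lambda)X_t\,dt+N^{-1/2}\sigma(Y_t)\,dW_t,\\ dY^{jk}_t&=(A'+\lambda)Y_t^{jk}\,dt,\qquad\qquad \hat Z_t=\bar Z+b\cdot X_t.\end{aligned}\tag{6}$$

Here $\sigma(Y)$ is the square root of the positive part of the symmetric matrix $(\bar\Gamma_{jk}+b'\cdot Y^{jk})$.

**Theorem 1.** *In both cases, for $0<\epsilon<1/2$, there are $a$ and $K\le C\Theta\ln^2(\Theta/\epsilon)$ with the following properties for every $N$.*

*(a) Drift. For every $s_0$, the solution of $dX=(A+\lambda)X\,dt+dM$ with $X_0=\Phi(s_0)$ satisfies, almost surely,*
$$\sup_{t\in I}|Z_t-\bar Z-b\cdot X_t|\le\epsilon.$$

*(b) Noise. Take $\epsilon=1/N$ and $H=\Theta\ln N$. One can choose $a',K'$ so that (6) has at most $CH^C$ variables and*
$$\left|\mathbb E\,e^{i\sqrt N\sum_l\alpha_lZ_{t_l}}-\mathbb E\,e^{i\sqrt N\sum_l\alpha_l\hat Z_{t_l}}\right|\le\frac{CH^C}{\sqrt N}\Big(1+\sum_l|\alpha_l|\Big)^3\tag{7}$$
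*for every $s_0$, any finite set of times $t_l\in I$, and all real $\alpha_l$.*

*(c) Training. Let $\bar Z$ be known, and draw initial configurations independently from any distribution. Least squares on $\exp[C(\Theta\ln(\Theta/\epsilon))^d]$ trajectories of duration $C\Theta\ln(\Theta/\epsilon)$ gives an estimate $\hat\Phi$. Started from $\hat\Phi(s_0)$, the drift equation predicts $\mathbb E[Z_t\mid s_0]$ with a maximal error on $I$ whose root mean square, over the data and a new $s_0$, is at most $2\epsilon$.*

The proof is in Appendix A. The number of trajectories is independent of $N$. At fixed $\Theta$ it is polynomial in $1/\epsilon$ for chains and quasi-polynomial in higher dimensions.

## 3. The kinetic Ising model

### 3.1. The model and its equilibrium states

Here $d=2$, $s^x=\pm1$, and the Metropolis rates are

$$c_x=\min\Big\{1,\exp\Big(-\frac2T s^x\sum_{y\sim x}s^y\Big)\Big\}.$$

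The spontaneous magnetization is $m^*=(1-\sinh^{-4}(2/T))^{1/8}$ below $T_c=2/\ln(1+\sqrt2)$, and zero otherwise [13]. The dynamics preserves the pointwise order of configurations. From the all-plus state it converges monotonically to the plus Gibbs state $\pi^+$ [14]. By spin-flip symmetry,

$$\sup_\nu|z(t;\nu)|\downarrow m^*\qquad(t\to\infty).\tag{8}$$

### 3.2. Closure results

**Theorem 2.** *For $T>T_c$, condition (3) holds, and for $K\ge2$,*
$$e^{-CK\ln K}\le\mathcal E_K\le Ce^{-cK/\ln K}.\tag{9}$$
*At every $T>0$, $\mathcal E_K\ge m^*$ for all $K$, and $\lim_{K\to\infty}\mathcal E_K=m^*$.*

Arbitrarily accurate closure for all times is thus possible exactly when $T\ge T_c$. The statements for $T>T_c$ are proved in Appendix B. The obstruction below $T_c$ is that a sparse set of spins can decide the later magnetization.

**Lemma 1.** *Let $T<T_c$ and $\delta>0$. There are a periodic set $S\subset\mathbb Z^2$ of density at most $\delta$ and a time $t$ such that $\mathbb E\,s_t^x\ge m^*-\delta$ for all $x$, whenever $s_0=+1$ on $S$.*

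We prove the lemma in Appendix C and now deduce the second part of Theorem 2.

*Proof.* Let $T<T_c$. Choose pairs $(S_i,t_i)$, $1\le i\le2^{K+1}$, successively from Lemma 1, each with accuracy $\delta$ or better. By locality, Eq. (A.2), we can take $S_i$ so sparse that changing its initial spins changes $z(t_l)$ by at most $2^{-i}\delta$ for all $l<i$.

Label the pairs by the sign vectors $\varsigma^{(i)}\in\{\pm1\}^{K+1}$. For $j=1,\dots,K+1$, build a periodic configuration $s_{(j)}$ as follows. Start from all plus, and assign the value $\varsigma_j^{(i)}$ to $S_i$ for $i=1,2,\dots$ in turn. Lemma 1 and spin-flip symmetry give

$$\varsigma^{(i)}_j\,z(t_i;\nu_{s_{(j)}})\ge m^*-2\delta .$$

For $\sum_j|u_j|=1$, set $\nu_u=\sum_j(u_j^+\nu_{s_{(j)}}+u_j^-\nu_{-s_{(j)}})$, where $u_j^\pm$ are the positive and negative parts. Choose $i$ so that $\varsigma^{(i)}$ matches the signs of $u$. Then

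$$z(t_i;\nu_u)=-z(t_i;\nu_{-u})\ge m^*-2\delta.$$

Equation (2) and $\delta\to0$ give $\mathcal E_K\ge m^*$.

Conversely, at any temperature, the Taylor construction of Appendix B.2 achieves any accuracy on any bounded time interval. Predicting zero afterwards and using (8) gives $\lim_K\mathcal E_K\le m^*$. ∎

## 4. The contact process

### 4.1. The model and its dual

Here $d=1$ and $s^x\in\{0,1\}$. An infected site heals at rate $1$. A healthy site with $n$ infected neighbours is infected at rate $\kappa n/2$, where $\kappa>0$.

Let $\xi_t$ be the infected set grown from a single site, $\tau$ its extinction time, and $p(t)=\mathbb P(\tau>t)$. Self-duality [14] states that

$$z(t;\nu)=\mathbb E\,\psi_\nu(\xi_t),\qquad\psi_\nu(V)=\nu(s^x=1\text{ for some }x\in V).\tag{10}$$

In particular, $p(t)$ is the density starting from the fully infected state. Its limit $\rho_{\rm stat}$ is positive for $\kappa>\kappa_c$. On survival, $|\xi_t|\to\infty$ [14].

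### 4.2. Closure results

The function $p$ is strictly decreasing, so it solves a scalar equation $\dot p=\mu(p)$. This is the equation that the fully infected training trajectories of [4] describe as $N\to\infty$. We show that every other density curve is a superposition of delayed copies of this solution.

**Theorem 3.** *For every $\kappa$ and $\nu$ there is a nondecreasing function $G_\nu$, with values in $[0,1]$ and vanishing at negative times, such that*
$$z(t;\nu)=\int_{[0,t]}p(t-t')\,dG_\nu(t').\tag{11}$$
*For every $K\ge1$,*
$$\frac{\rho_{\rm stat}}{2(K+1)}\le\mathcal E_K\le\frac{2-\rho_{\rm stat}}{2K}.\tag{12}$$
*For $\kappa<\kappa_c$, condition (3) and the bounds (9) hold.*

The last statement is proved in Appendix B.

*Proof of (11).* We use the restart construction familiar from oriented percolation [15]. Let $\hat\xi_t$ follow $\xi_t$, but restart from a single site whenever it dies. Put $G_\nu(t)=\mathbb E\,\psi_\nu(\hat\xi_t)$. The restart positions are irrelevant, since $\psi_\nu$ is translation invariant.

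A restarted process beginning from any nonempty finite set can be coupled to contain one beginning from a single site. To do so, use the same clocks, and always restart the smaller process inside the larger one. Since $\psi_\nu$ is increasing, the Markov property at time $t'$ gives $G_\nu(t'+t)\ge G_\nu(t)$.

Conditioning on the first extinction gives

$$z(t;\nu)=G_\nu(t)-\mathbb E[G_\nu(t-\tau);\ \tau\le t].\tag{13}$$

This is (11), by Fubini's theorem. ∎

*Upper bound in (12).* For $j=1,\dots,K$, let $\chi_j$ be a continuous ramp that rises from $0$ to $1$ between the levels $(j-\frac12)/K\mp\delta$. Define

$$X_j(0)=\int_0^\infty e^{-t}\chi_j(G_\nu(t))\,dt=:e^{-t_j}.$$

By dominated convergence these are intensive variables. The function $G_\nu$ is continuous and nondecreasing on $[0,\infty)$. Hence $t_j\le t$ if $G_\nu(t)$ has reached the upper level of the ramp, and $t_j>t$ if it is below the lower level. It follows that $\tilde G(t)=K^{-1}\#\{j:t_j\le t\}$ differs from $G_\nu$ by at most $1/(2K)+\delta$.

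Now take

$$\dot X_j=X_j,\qquad\mathcal R(X)=\frac1K\sum_{j:\,X_j\ge1}p(\ln X_j).\tag{14}$$

Its output is (11) with $\tilde G$ in place of $G_\nu$. By (13), the error is at most $(1+\mathbb P(\tau<\infty))(1/(2K)+\delta)$. Let $\delta\to0$. ∎

*Lower bound in (12).* For the product state of density $\rho>0$, Eq. (10) gives $z(t)=\mathbb E[1-(1-\rho)^{|\xi_t|}]$. This tends to $\rho_{\rm stat}$ as $t\to\infty$, and to zero on bounded time intervals as $\rho\to0$.

Put $n=K+1$. By choosing densities and times alternately, we obtain product states $\nu_0,\dots,\nu_n$ and times $t_1<\dots<t_n$ such that

$$|z(t_i;\nu_j)-\rho_{\rm stat}\mathbf 1_{j<i}|\le\delta .$$

For $u\in\mathbb R^n$ with $\max_i|u_i|=1$, set $w_i=(2i-1+u_i)/(2n)$, $w_0=0$ and $w_{n+1}=1$. These numbers are nondecreasing. The mixture $\nu_u=\sum_j(w_{j+1}-w_j)\nu_j$ satisfies $|z(t_i;\nu_u)-\rho_{\rm stat}w_i|\le\delta$.

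At an index with $|u_i|=1$, the curves of $\nu_u$ and $\nu_{-u}$ differ by at least $\rho_{\rm stat}/n-2\delta$. Equation (2) completes the proof. ∎

Both of our equations respect the absorbing state. The empty configuration is mapped to the origin, where the drifts in (6) and (14) and the noise in (6) vanish exactly.

## 5. Conclusions

We have replaced the assumed scalar equation of [4] by one whose drift and noise are provably accurate from every initial configuration. We have also shown that the cost of accuracy at all times changes at the phase transition. An error $\epsilon$ requires $(\ln(1/\epsilon))^{1+o(1)}$ variables in the paramagnetic and absorbing phases, and of order $1/\epsilon$ variables in the active phase. In the ferromagnet, no finite number suffices once $\epsilon<m^*$.

The lower bounds concern all initial states together. They do not exclude a good scalar fit to a single protocol. Our drift is linear in an enlarged space, so it does not provide a one-dimensional effective potential, and we give no new numerical estimates of critical exponents. The sample bound covers the drift variables only. The sharp constant in (12) and the decay of $\mathcal E_K$ at the critical points remain open.

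## Appendix A. Accuracy of the stochastic equation

### A.1. Locality

Let $\bar c\ge1$ bound the rates. Give each site two Poisson clocks of rate $\bar c$, one for each flip direction. A uniform mark at each ring decides whether the flip is accepted. Coupled processes share clocks and marks, which preserves order in both of our models.

Influence travels only along chains of successive rings at neighbouring sites. A chain of length $r$, starting or ending at a given site, occurs within time $t$ with probability at most

$$(4d\bar ct)^r/r!\le e^{vt-r},\qquad v=4ed\bar c.\tag{A.1}$$

Let $f$ depend on $n$ spins. Treating separately the sites within distance $(v+2)t+1$ of these spins gives

$$\sum_x\|\nabla_xP_tf\|\le Cn^2\|f\|(1+t)^d,\tag{A.2}$$

with an extra factor $e^{-t/\Theta}$ under (3). For the spatial average $F$ of $f$ and fixed $s_0$, the quadratic variation of the martingale $t'\mapsto P_{t-t'}F(s_{t'})$ gives

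$$\operatorname{Var}F(s_t)\le\frac{\bar c}{N}\int_0^t\Big(\sum_x\|\nabla_xP_{t'}f\|\Big)^2dt'.\tag{A.3}$$

Finally, $\mathcal W^kf$ is a sum of terms $c_{x_k}\nabla_{x_k}\cdots c_{x_1}\nabla_{x_1}f$, each depending on at most $n+2dk$ spins. Their norms sum to at most

$$[2\bar c(n+2dk)]^k\|f\|.\tag{A.4}$$

### A.2. The drift

Let $F$ and $f$ be as above. For an integer $q\ge2$, choose

$$a=1+2\bar c(n+4dq),\qquad K=\lceil12aq\Theta\rceil.$$

Fix $s$ and put $g(t)=e^{-\lambda t}(P_tF(s)-\bar F)$. By (A.4),

$$|g^{(k)}(t)|\le g_0a^ke^{-t/\Theta}\quad(k\le2q),\qquad g_0=Ca\|f\|.$$

In the case of exponential relaxation, we have applied (3) to each term and used $\pi(\mathcal W^kf)=0$ for $k\ge1$.

The operator $\mathcal D=-\partial_t\,t\,\partial_t+a^2t$ satisfies $\mathcal D\varphi_j=a(2j+1)\varphi_j$. Moreover,

$$\mathcal D(t^ig^{(k)})=-t^{i+1}g^{(k+2)}-(2i+1)t^ig^{(k+1)}-i^2t^{i-1}g^{(k)}+a^2t^{i+1}g^{(k)}.$$

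Assign to $t^ig^{(k)}$ the weight $(2q\Theta)^ia^k$. For $i\le q$ and $k\le 2q$, its modulus is at most its weight times $g_0e^{-t/2\Theta}$. Each of the first $q$ applications of $\mathcal D$ multiplies the total weight by at most $8a^2q\Theta$. Therefore $\|\mathcal D^qg\|_{L^2}\le g_0\sqrt\Theta\,(8a^2q\Theta)^q$.

Integration by parts with $\mathcal D$ produces no boundary terms, so

$$|\langle g,\varphi_j\rangle|\le g_0\sqrt\Theta\,\Big(\frac K{3j}\Big)^q.$$

Since $|\varphi_j|\le\sqrt{2a}$, the Laguerre series of $g$ converges uniformly. Its tail $j\ge K$ at $t=0$ is $\Delta_F(s)$. Hence

$$\|\Delta_F\|\le CK^3\,3^{-q}\|f\|.\tag{A.5}$$

Next, $A+A^\top\le0$. Conjugating $A$ by a diagonal matrix of powers of $5$ reduces the norm of its off-diagonal part to at most $a/2$. These two facts give

$$\|e^{At}\|\le\min(1,5^Ke^{-at/2}),\qquad\int_0^\infty\|e^{At}\|dt\le8K/a.\tag{A.6}$$

Drive the linear equation by the martingale part of $\Phi_F(s_t)$. By (5),

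$$X_t-\Phi_F(s_t)=\int_0^te^{(A+\lambda)(t-t')}b\,\Delta_F(s_{t'})\,dt'.$$

As $|b|^2=2aK$ and $e^{\lambda t}\le e$ on $I$,

$$\sup_{t\in I}|F(s_t)-\bar F-b\cdot X_t|\le CK^2\|\Delta_F\|.\tag{A.7}$$

Taking $n=1$ and $q=\lceil C\ln(\Theta/\epsilon)\rceil$ proves Theorem 1(a).

### A.3. The noise

Write $\lesssim$ for an inequality up to a factor $CH^C$. The jumps of $M$ are $D_x/N$, where

$$D_x=\int_0^\infty\varphi(t)e^{-\lambda t}\sum_y\nabla_xP_ts^y\,dt .$$

Equations (A.2) and (A.6) give $|D_x|\lesssim1$. Times beyond $t_*=6K/a$ contribute $\lesssim e^{-K}\le1/N$. For $t\le t_*$, Eq. (A.1) shows that spins farther than $C(t_*+\ln N)$ from $x$ affect $D_x$ by $\lesssim1/N$.

Thus each entry of $\Gamma=N^{-1}\sum_xc_xD_xD_x^\top$ differs by $\lesssim1/N$ from the spatial average of a function of $n\lesssim1$ spins, with norm $\lesssim1$. Choose $a',K'$ as in Appendix A.2 for this $n$ and accuracy $1/N$. Then $K+K^2K'\lesssim1$.

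By (A.6), the linear map $F\mapsto\Delta_F$ has norm $\lesssim1$. Hence $\|\Delta_{\Gamma_{jk}}\|\lesssim1/N$. Taking expectations in (A.7) gives

$$|\mathbb E\,\Gamma(s_t)-\sigma(Y_t)^2|\lesssim1/N\qquad(t\in I).\tag{A.8}$$

Here we used that taking the positive part cannot increase the Frobenius distance to the positive matrix $\mathbb E\,\Gamma$. Equations (A.2) and (A.3) also give $\mathbb E|\Gamma(s_t)-\mathbb E\,\Gamma(s_t)|\lesssim N^{-1/2}$ on $I$.

Put $\alpha=\sum_l|\alpha_l|$ and

$$w(t)=\sum_{l:\,t_l\ge t}\alpha_le^{\lambda(t_l-t)}\varphi(t_l-t),\qquad U_t=\sqrt N\int_0^tw\cdot dM.$$

By (A.6), both $\sup|w|$ and $\int|w|\,dt$ are $\lesssim\alpha$. By part (a), $\sqrt N\sum_l\alpha_lZ_{t_l}$ equals a constant plus $U_\infty$, up to an error $\alpha/\sqrt N$. The corresponding sum for $\hat Z$ equals the same constant plus a centred Gaussian of variance $\int w\cdot\sigma(Y)^2w\,dt$.

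Dynkin's formula and a third-order Taylor bound give

$$\begin{aligned}\frac d{dt}\mathbb E\,e^{iU_t}&=\mathbb E\Big[e^{iU_t}\sum_xc_x\Big(e^{iw\cdot D_x/\sqrt N}-1-\frac{iw\cdot D_x}{\sqrt N}\Big)\Big]\\&=-\tfrac12\big(w\cdot\mathbb E\,\Gamma(s_t)\,w\big)\,\mathbb E\,e^{iU_t}+r_t,\end{aligned}$$

with $|r_t|\lesssim(|w|^2+|w|^3)/\sqrt N$. Integrating this linear equation and using (A.8) proves (7).

### A.4. Training

Cut off the target in (4) at $t_*=O(\Theta q)$. The target is then bounded by $CK^C$, and its conditional mean is within $CK^Ce^{-q}$ of $\Phi$. By (A.1), this mean is equally close to a linear combination of the pattern frequencies in a box of radius $R=\lceil vt_*+q\rceil$. There are at most $D=2^{(2R+1)^d}$ such frequencies.

We apply [16, Theorem 11.3] to each component. For responses bounded by $B$, it states that least squares in a $D$-dimensional linear space, clipped at $\pm B$, has mean-square error at most $CB^2D(1+\ln n)/n$ from $n$ independent samples, plus eight times the best mean-square approximation error. Therefore

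$$\mathbb E|\hat\Phi-\Phi|^2\le CK^C\Big(\frac{D(1+\ln n)}n+e^{-2q}\Big).$$

By (A.6), replacing $\Phi$ by $\hat\Phi$ changes the prediction on $I$ by at most $e|b||\hat\Phi-\Phi|$. With a sufficiently large constant in $q$, part (c) follows from part (a). ∎

## Appendix B. The paramagnetic and absorbing phases

By (A.4), there is $h>0$ such that $\|\mathcal W^ks^0\|\le k!\,(4h)^{-k}$, on $\mathbb Z^d$ and on every torus. Each curve $z$ is therefore analytic, and bounded by $2$, on the disc of radius $2h$ around any $t\ge0$.

### B.1. Relaxation at complex times

*Ising model.* For $T>T_c$, the spectral gap and the logarithmic Sobolev constant are bounded below uniformly over all tori [17, Section 2]. On a torus of side $R$, every configuration has equilibrium probability at least $e^{-CR^2}$. By [18, Theorem 3.7], the law at time $t_R=C\ln R$, from any start, then has a density within $L^2(\pi)$-distance $C$ of $1$.

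The semigroup $P^R_t$ of this torus is self-adjoint, and $\pi(s^0)=0$. The Cauchy–Schwarz inequality gives, also for complex $t$,

$$\|P_t^Rs^0\|\le Ce^{-c(\operatorname{Re}t-t_R)}\qquad(\operatorname{Re}t\ge t_R).\tag{B.1}$$

For real $t$, compare the torus of side $L$ with one of side $R=\min(L,\lceil C(1+t)\rceil)$, using (A.1). This gives $\|P_ts^0\|\le Ce^{-ct}$ uniformly in $L\le\infty$. The processes started from all plus and all minus thus disagree at a site with probability at most $Ce^{-ct}$. All other processes lie between them, which proves (3).

*Contact process.* For $\kappa<\kappa_c$, the space-time volume $\mathcal V=\int_0^\infty|\xi_t|dt$ has an exponential tail [19]. Since $\tau\le\mathcal V$, we have $p(t)\le Ce^{-ct}$. The process on a ring is dominated by the projection of the process on $\mathbb Z$. Duality and monotonicity now give (3).

Let $J$ be the total number of jumps of $\xi$. The jump rate is at most $(1+\kappa)|\xi_t|$. The exponential supermartingale and the Cauchy–Schwarz inequality give

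$$\mathbb E\,y^J\le\big(\mathbb E\,e^{(y^2-1)(1+\kappa)\mathcal V}\big)^{1/2}<\infty$$

for some $y>1$.

Expand (10) over the sequences of visited sets. A sequence with $k$ jumps and exit rates $r_0,\dots,r_k$ contributes a nonnegative constant times

$$t^k\int_{u_i\ge0,\ \sum u_i=1}e^{-t\sum_iu_ir_i}\,du.$$

If $|t|\le y\operatorname{Re}t$, its modulus is at most $y^k$ times its value at $\operatorname{Re}t$. The series thus converges uniformly in this sector. There $z$ is analytic and $|z|\le\mathbb E\,y^J$.

### B.2. The upper bound

Taylor coefficients of $z$ at fixed real times are intensive variables. Keep finitely many of them constant and add a clock, $\dot X_K=1$. The readout can then evaluate piecewise Taylor polynomials. On a bounded time interval this achieves any accuracy, for any rates.

Now assume $T>T_c$ or $\kappa<\kappa_c$, and let $\ell$ be a large integer. After time $C\ell$, predicting zero has error at most $e^{-\ell}$. For the Ising model, replace $z$ on $[0,C\ell]$ by $\nu(P_t^Rs^0)$, with the initial spins read from a box of side $R=O(\ell)$ around the origin. By (A.1), this costs at most $e^{-\ell}$.

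In both models the resulting function is analytic and uniformly bounded on discs of radius $2h$ around all $t\ge0$. By Appendix B.1, the same holds on discs of radius $ct$ around $t\ge C\ln\ell$.

We can cover $[0,C\ell]$ by $O(\ln\ell)$ such discs with their radii halved. On each, the Taylor polynomial of degree $\ell$ has error at most $C2^{-\ell}$. This uses $O(\ell\ln\ell)$ variables and proves the upper bound in (9).

### B.3. The lower bound

This argument holds for all $T>0$ and $\kappa>0$. Let $s_*$ be the all-plus or the empty configuration. Label the sites of the first axis by integers, and define

$$\beta_{k,n}=\sum_y(\nabla_0\nabla_n\mathcal W^ks^y)(s_*).$$

*Ising model.* Take $n\ge2$. In a nonzero term $c_{x_k}\nabla_{x_k}\cdots c_{x_1}\nabla_{x_1}s^y$, we have $x_1=y$, and each later site equals or neighbours an earlier one. Dependence on both $s^0$ and $s^n$ requires $k\ge n-1$.

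For $k=n-1$, the sites must be $1,\dots,n-1$, added as a growing interval. There are $2^{n-2}$ such orders. Each difference after the first acts on a single rate factor, so each order contributes

$$(\nabla_ys^y)(\nabla_{y-1}\nabla_{y+1}c_y)\prod_{0<x<y}\nabla_{x-1}c_x\prod_{y<x<n}\nabla_{x+1}c_x .$$

With $\eta=e^{-4/T}$, a plus spin with zero, one or two minus neighbours flips at rate $\eta^2$, $\eta$ or $1$. Hence

$$\beta_{n-1,n}=-2(1-\eta)^2[2\eta(1-\eta)]^{n-2}.$$

*Contact process.* By duality, $\beta_{k,n}$ is the $k$th derivative at $t=0$ of $-\mathbb E\,\#\{y:y,y+n\in\xi_t\}$. Reaching diameter $n$ takes at least $n$ jumps, and an interval grows at total rate $\kappa$. So $\beta_{k,n}=0$ for $k<n$, and $\beta_{n,n}=-\kappa^n$.

Now let $m=2K$. For $1\le j\le m$, take $n_j=j+1$ for the Ising model and $n_j=j$ for the contact process. We place defects in $s_*$ with period $10m$ in each direction. Let $\nu_0$ have one defect per cell. Let $\nu_j$ be the equal mixture of the state without defects and the state with defects at $0$ and $n_j$.

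The $m\times m$ matrix

$$\mathsf Q_{kj}=\frac{h^k}{k!}(\nu_j-\nu_0)(\mathcal W^ks^0)=\frac{h^k\beta_{k,n_j}}{2(10m)^dk!}$$

is triangular, so $|\det\mathsf Q|\ge e^{-Cm^2\ln m}$. Its entries are bounded by $2$, so its singular values are at most $2m$. Their product is $|\det\mathsf Q|$. The $(K+1)$st largest is therefore at least $e^{-CK\ln K}$.

Let $u$ lie in the span of the top $K+1$ right singular vectors, with $\sum_j|u_j|=1$. Set $\nu_u=\sum_j(u_j^+\nu_j+u_j^-\nu_0)$ and $\phi(t)=z(t;\nu_u)-z(t;\nu_{-u})$. Then $h^k\phi^{(k)}(0)/k!=(\mathsf Qu)_k$. Cauchy's estimate gives

$$\max_{|t|\le h}|\phi(t)|\ge e^{-CK\ln K}.$$

We also have $|\phi|\le4$ on $|t|\le2h$. Apply the two-constants theorem to this disc, slit along $[0,h]$. It gives $\max_{|t|\le h}|\phi|\le4(\max_{[0,h]}|\phi|)^{\vartheta}$ with a universal $\vartheta>0$. Hence $\max_{[0,h]}|\phi|\ge e^{-CK\ln K}$, and (2) proves the lower bound in (9). ∎

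## Appendix C. Steering the ferromagnet

Let $\Lambda_r=[-r,r]^2\cap\mathbb Z^2$. We use two published results, both valid for all $T<T_c$ in $\Lambda_r$ with plus boundary conditions.

* The equilibrium magnetization at the origin is at most $m^*+Ce^{-cr}$ [20].
* The mixing time is at most $e^{C\ln^2r}$ for $r\ge2$, also for Metropolis rates [21, Corollary 2].

The removal of a defect inside a buffered plus-boundary box, on quasi-polynomially growing scales, appears in the work of Gheissari and Sly [22] on strongly plus-biased initial states. Here it must be applied to states that are almost entirely minus.

Let $\omega_t$ be the stationary process with law $\pi^+$. Let $\omega_t^V\le\omega_t$ start from $\omega_0$ with the spins in $V$ set to minus.

We take $\bar c=1$. A disagreement between coupled processes then persists for a unit time with probability at least $e^{-2}$. So if it has probability at most $\eta$ at a given site at each fixed time, it occurs there during $[0,t]$ with probability at most $e^2(t+1)\eta$.

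### C.1. A single droplet

**Lemma 2.** *There are an integer $B$ and a function $\theta(r)=e^{C\ln^2r}$ such that, for large $r$, the following has probability at least $1-e^{-r/2}$: $\omega_t^{\Lambda_r}=\omega_t$ outside $\Lambda_{Br}$ for all $t$, and everywhere for $t\ge\theta(r)$.*

*Proof.* Call the sites with $\|x\|_\infty\in\{Br,Br+1\}$ the shell. Let $\mathcal A$ be the event that the $8r$ outermost spins of $\Lambda_r$ are minus. Then $\pi^+(\mathcal A)\ge e^{-Cr}$.

For $x$ in the shell, let $g$ be the conditional mean of $s^x$ given the spins outside $x+\Lambda_{(B-2)r}$. Its mean is $m^*$, and by monotonicity $g\le m^*+Ce^{-c(B-2)r}$. Thus $\pi^+(|g-m^*|)\le2Ce^{-c(B-2)r}$. For large $B$ it follows that

$$m^*-\pi^+(s^x\mid\mathcal A)\le e^{-r}.$$

Let $\zeta_t$ be the process with $\Lambda_r$ frozen to minus, in its stationary law $\pi^+(\cdot\mid s=-1\text{ on }\Lambda_r)$. Outside $\Lambda_r$, this law agrees with $\pi^+(\cdot\mid\mathcal A)$. By the FKG inequality we can take $\zeta_0\le\omega_0$. Then $\zeta_t\le\omega_t^{\Lambda_r}\le\omega_t$, so the last two processes disagree at $x$ with probability at most $e^{-r}$.

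Let $\omega_t^+\ge\omega_t$ be the stationary process in $\Lambda_{2Br}$ with plus boundary conditions. By [20], it also disagrees with $\omega_t$ at $x$ with probability at most $e^{-r}$.

Therefore $\omega^{\Lambda_r}$, $\omega$ and $\omega^+$ agree on the shell throughout $[0,\theta(r)]$, except with probability $Cr\theta(r)e^{-r}$. On this event, the disagreement between $\omega^{\Lambda_r}$ and $\omega$ stays in $\Lambda_{Br}$. Moreover, the trajectory equal to $\omega^{\Lambda_r}$ in $\Lambda_{Br}$ and to $\omega^+$ outside obeys the update rules of the plus-boundary box.

By [21] and monotonicity, we can choose $\theta$ so that all trajectories in that box coalesce by time $\theta(r)$, except with probability $e^{-r}$. This forces $\omega^{\Lambda_r}=\omega^+$ in $\Lambda_{Br}$ at time $\theta(r)$. Since $\omega$ lies between them, $\omega^{\Lambda_r}=\omega$ everywhere from then on. ∎

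Consider finitely many translates of $\Lambda_r$ whose centres are at least $2Br+3$ apart in the maximum norm. If the event of Lemma 2 holds for each, their trajectories can be patched together, because no update sees two of the enlarged boxes. Their union then also disappears by time $\theta(r)$.

### C.2. Proof of Lemma 1

Fix $n$ with $(1-(3B)^{-2})^n\le\delta$. For a large integer $r_1$, define

$$t_0=0,\qquad t_k=t_{k-1}+\theta(2r_k),\qquad r_{k+1}=\lceil(v+1)t_k\rceil.$$

Let $U_k$ be the union of the translates of $\Lambda_{r_k}$ centred on a square grid of spacing $6Br_k$. Its density is at least $(3B)^{-2}$. Averaging over independent shifts of the grids shows that, for some choice of shifts, the periodic set $S=(U_1\cup\dots\cup U_n)^c$ has density at most $\delta$.

Fix $x$ and let $Q=x+\Lambda_{r_{n+1}}$. Let $V_k$ be the $(v+1)t_k$-neighbourhood of $Q\cap\bigcup_{j>k}U_j$. We show by induction that, outside events of small probability, $\omega^{V_0}_{t_k}$ and $\omega_{t_k}$ agree outside $V_k$. This is true for $k=0$.

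Since $(v+1)t_{k-1}\le r_k$, we have $V_{k-1}\subset W\cup V'$. Here $W$ consists of the squares of $U_k$ that meet $Q$, with their radii doubled, and $V'$ is the $(v+1)t_{k-1}$-neighbourhood of $Q\cap\bigcup_{j>k}U_j$. Both sets are deterministic.

Restart at time $t_{k-1}$, using stationarity. By the induction hypothesis, our process then lies between $\omega^{W\cup V'}$ and $\omega$. After a further time $\theta(2r_k)$, two estimates apply.

* By Lemma 2, $\omega^W=\omega$, except with probability $C|Q|e^{-r_k}$.
* By (A.1), $\omega^{W\cup V'}=\omega^W$ outside $V_k$, except with probability $C|Q|e^{-\theta(2r_k)}$.

This completes the induction.

The set $V_n$ is empty, and the total failure probability is at most $Cn|Q|e^{-r_1}$. At fixed $n$, $\ln|Q|$ is bounded by a power of $\ln r_1$. The failure probability therefore vanishes as $r_1\to\infty$.

Any configuration that is plus on $S$ dominates $\omega_0^{V_0}$ on $Q$. By (A.1), the spins outside $Q$ influence $s^x_{t_n}$ with probability at most $e^{-t_n}$. Thus $\mathbb E\,s^x_{t_n}\ge m^*-\delta$ for large $r_1$, uniformly in $x$. ∎
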